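\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the existence of estimated equilibria in nonatomic anonymous games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerreia-Vioglio, Maccheroni, and Schmeidler proved that a nonatomic anonymous
game with a finitely additive population and equicontinuous feedback has a pure
$\varepsilon$-estimated equilibrium for every $\varepsilon>0$. Their proof
combines a Lyapunov convexity theorem for charges with Browder's fixed point
theorem for correspondences. We give a short proof of the full theorem from
Brouwer's theorem alone. Each player rounds the distribution of actions to the
first point of a finite list that lies within his personal tolerance, and he
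responds to that point. If tolerances are spread out, few players switch at the
same time. The distribution of these pure responses is then a continuous
function, and any of its fixed points gives an equilibrium. No correspondence,
convexity theorem, mixed strategy, or purification is needed.
\end{abstract}

\section{Introduction}

\subparagraph{The theorem of Cerreia-Vioglio, Maccheroni, and Schmeidler.}

In the anonymous games of Schmeidler \cite{Sch}, each player is negligible and
cares about the others only through the distribution of their actions.
Cerreia-Vioglio, Maccheroni, and Schmeidler \cite{CMS} extend this model in two
ways. They let every set of players be measurable, asking only for finite
additivity, and they let beliefs be wrong as long as they fit what players
observe. In their $\varepsilon$-estimated equilibrium, players reply optimally
to beliefs whose discrepancy with actual play is at most $\varepsilon$. Their
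main theorem gives such an equilibrium, in pure strategies, for every
$\varepsilon>0$. From it they derive the existence of approximate
self-confirming, Nash, peer-confirming, and Berk--Nash
equilibria.\footnote{References to statements and proofs in \cite{CMS} are to
the arXiv version.}

\subparagraph{Motivations.}

The obstacle to existence is that pure best replies jump. The proof in
\cite{CMS} handles the jumps by convexification, through four correspondences
and five lemmas. It has two main ingredients, and our aim is to remove both.

\begin{enumerate}
\item[(i)] The distributions generated by the selections of a correspondence
form a convex set. This is Lemma 1 of \cite{CMS}. It is deduced from the
finitely additive version of Lyapunov's theorem on the range of a vector measure
\cite[Theorem 11.4.9]{RR}.

\item[(ii)] A suitably defined approximate best-reply correspondence has open
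lower sections. Together with (i), this makes Browder's theorem \cite{Bro}
applicable. That theorem is itself derived from Brouwer's by a partition of
unity.
\end{enumerate}

\subparagraph{Contributions.}

We let individual replies jump, but make different players jump at different
places. Fix a sufficiently dense finite list of distributions and give each
player a tolerance. Faced with a distribution, a player takes the first item of
the list within his tolerance, adopts a belief that fits this item exactly, and
plays a best reply to that belief. His action can change only when the distance
to some item crosses his tolerance. If every short interval contains the
tolerances of only a small set of players, aggregate play is continuous and
Brouwer's theorem applies. Since the profile is pure from the outset, the proof
ends at the fixed point.

Nonatomicity is used once, to write down the tolerances. They are given by an
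explicit series, whose one relevant property is checked directly from the
definition. We do not even need the fact that a set of players can be split in a
prescribed proportion. The theorem is obtained under the original hypotheses,
with the equilibrium conditions holding for every player.

\subparagraph{Related literature.}

The model and Theorem \ref{thm:main} belong to \cite{CMS}. Only the proof is
offered as new, and we know of no earlier proof other than theirs. We group the
closest work according to the two ingredients above.

\begin{itemize}
\item[(i)] Pure equilibria of large anonymous games are usually obtained by
solving a convexified problem and realizing its solution with a pure profile.
With a countably additive population, Schmeidler \cite{Sch} and Rath \cite{Rat}
rely on the convexity of integrals of correspondences. Rath already looks for the
fixed point in the simplex of distributions, as \cite{CMS} and the present paper
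do. With finitely many players, Rashid \cite{Ras} and Azrieli and Shmaya
\cite{AS} purify approximately by the Shapley--Folkman theorem, while Daskalakis
and Papadimitriou \cite{DP} apply Brouwer's theorem to an interpolated best reply
and then purify by Hall's theorem. One could likewise shorten the proof in
\cite{CMS} by averaging finitely many profiles with a partition of unity. It
would still be necessary to split the population so as to realize the average in
all subpopulations at once. Our proof has neither the averaging nor the
splitting.

\item[(ii)] The devices that we use in place of correspondences come from
elsewhere. Sending a point to the first center within a randomly drawn radius is
the rounding scheme of Calinescu, Karloff, and Rabani \cite{CKR}. Here the order
of the centers is fixed and the population takes the place of the random draw.
The series defining the tolerances is, up to an affine change, the characteristic
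function of a sequence of sets of Szpilrajn (Marczewski) \cite{Szp}. That diffuse
heterogeneity turns pure replies into a continuous aggregate is the idea behind
Harsanyi \cite{Har}, who perturbs payoffs, whereas we leave the game unchanged.
Finally, Antosiewicz and Cellina \cite{AC} obtain continuous selections without
convexity by patching finitely many functions along sets that move with a
parameter; see also Fryszkowski \cite{Fry}. Our profiles are a patchwork of this
kind.
\end{itemize}

Two further papers concern existence under finite additivity. Khan, Qiao, Rath,
and Sun \cite{KQRS} show that exact Nash equilibria may fail to exist. They
obtain $\varepsilon$-Nash equilibria with an exceptional set of players of
measure at most $\varepsilon$ (see the comparison in \cite[Section 3.1]{CMS}).
Khan, Pedersen, and Stinchcombe \cite{KPS} prove that all games with bounded
utilities have equilibria in finitely additive mixed strategies. That conclusion
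differs from the one sought here, which is a pure profile together with beliefs
that fit its distribution.

\subparagraph{Roadmap.}

Sections \ref{sec:players} and \ref{sec:games} recall the model and state the
theorem. Appendix \ref{app:tolerances} constructs the tolerances. Appendix
\ref{app:proofs} proves the theorem and then shows that, conversely, it implies
Brouwer's theorem.

\section{Players' spaces\label{sec:players}}

Let $T$ be the set of players and $\lambda$ a finitely additive probability
defined on all subsets of $T$. Players are negligible in the following sense.

\smallskip

\noindent\textbf{Strong continuity} \emph{Whatever $\eta>0$ is given, $T$ can be
partitioned into finitely many sets, each of measure less than $\eta$.}

\smallskip

For instance, any finitely additive probability on the power set of $\mathbb{N}$
that extends asymptotic density is strongly continuous, as the partitions into
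residue classes show.

\section{Games with estimation feedback and their equilibria\label{sec:games}}

Following \cite{CMS}, a \emph{nonatomic game with estimation feedback}
$G=((T,\lambda),A,u,(\Pi,\pi),f)$ adds the following data to $(T,\lambda)$.

\begin{itemize}
\item A finite set of actions $A=\{1,\dots,n\}$. We write
$\Delta\subseteq\mathbb{R}^{n}$ for the simplex of distributions on $A$ and
$d_{\Delta}$ for the Euclidean distance on it.

\item An arbitrary utility function $u_{t}:A\times\Delta\rightarrow\mathbb{R}$
for each player $t$. Its arguments are his action and his belief.

\item Subpopulations $\Pi=\{T_{1},\dots,T_{m}\}$, which cover $T$, may overlap,
and have positive measure, together with a map $\pi:T\rightarrow\{1,\dots,m\}$.
Player $t$ observes $T_{\pi(t)}$.

\item A feedback function $f_{t}:A\times\Delta\times\Delta\rightarrow[0,\infty)$
for each player $t$. When he plays $a$, the number $f_{t}(a,\gamma,x)$ is the
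discrepancy between his belief $\gamma$ and the distribution $x$ of actions in
$T_{\pi(t)}$. It is part of the model that every distribution is fitted exactly
by some belief:
\begin{equation}
\forall t\in T\ \ \forall x\in\Delta\ \ \exists\gamma\in\Delta\ \ \forall a\in
A\qquad f_{t}(a,\gamma,x)=0. \label{eq:fit}
\end{equation}
\end{itemize}

The family $f=(f_{t})_{t\in T}$ is \emph{equicontinuous with respect to the third
argument} if to every $\varepsilon>0$ there corresponds a $\delta>0$ such that,
for all $t\in T$, $a\in A$, and $\gamma,x,y\in\Delta$,
\begin{equation}
d_{\Delta}(x,y)<\delta\implies
|f_{t}(a,\gamma,x)-f_{t}(a,\gamma,y)|<\varepsilon. \label{eq:equi}
\end{equation}

A \emph{strategy profile} is any map $\sigma:T\rightarrow A$. Its distribution
in $T_{j}$ is
\[
\lambda_{\sigma}^{j}=\left(\frac{\lambda(T_{j}\cap\sigma^{-1}(a))}
{\lambda(T_{j})}\right)_{a\in A}\in\Delta.
\]

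\begin{definition}
A strategy profile $\sigma$ is an \emph{$\varepsilon$-estimated equilibrium} of
$G$ if, for some profile of beliefs $\beta:T\rightarrow\Delta$, the players $t$
who satisfy both
\begin{equation}
u_{t}(\sigma(t),\beta(t))\geq u_{t}(a,\beta(t))\qquad\forall a\in A
\label{eq:opt}
\end{equation}
and
\begin{equation}
f_{t}\left(\sigma(t),\beta(t),\lambda_{\sigma}^{\pi(t)}\right)\leq\varepsilon
\label{eq:disc}
\end{equation}
form a set of measure one.
\end{definition}

The next statement is Theorem 1 of \cite{CMS}, in the sharper form recorded in
point 1 of their Remark 1.

\begin{theorem}[Cerreia-Vioglio, Maccheroni, and Schmeidler]
\label{thm:main}Suppose that $\lambda$ is strongly continuous and that $f$ is
equicontinuous with respect to the third argument. Then $G$ has an
$\varepsilon$-estimated equilibrium for every $\varepsilon>0$. Moreover, $\sigma$
and $\beta$ can be chosen so that (\ref{eq:opt}) and (\ref{eq:disc}) hold for
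every $t\in T$.
\end{theorem}

\begin{remark}
\label{rmk:scope}\upshape We add two comments on what the proof requires.

\begin{enumerate}
\item It uses a single property of the map
$\sigma\mapsto(\lambda_{\sigma}^{j})_{j=1}^{m}\in\Delta^{m}$: its values at two
profiles are uniformly close when the profiles differ on a set of small measure.
The theorem therefore remains true, with the same proof, for any other aggregate
$A^{T}\rightarrow\Delta^{m}$ with this property, whether or not it is additive
across players.

\item The appeal to Brouwer's theorem cannot be replaced by anything essentially
easier. Theorem \ref{thm:main}, on any one strongly continuous players' space,
gives back Brouwer's theorem for $\Delta$ in a few lines.\footnote{Converses of
this type are well known. Schmeidler \cite{Sch} and Azrieli and Shmaya \cite{AS}
recover Nash's theorem from their results on pure
equilibria.}\hfill$\blacktriangle$
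\end{enumerate}
\end{remark}

\appendix

\section{Appendix}

The only result quoted below is \emph{Brouwer's theorem}: a continuous map from a
nonempty, compact, and convex subset of a Euclidean space into itself has a fixed
point (see, e.g., \cite[Chapter 17]{AB}). We apply it to $\Delta^{m}$, whose
points are written $\mathbf{x}=(x_{1},\dots,x_{m})$, with the distance
$d(\mathbf{x},\mathbf{y})=\max_{j}d_{\Delta}(x_{j},y_{j})$.

\subsection{Spreading out the tolerances\label{app:tolerances}}

\begin{lemma}
\label{lem:tolerances}If $\lambda$ is strongly continuous, there is a function
$r:T\rightarrow[\frac{1}{2},1]$ with the following property. For each $\eta>0$
there is $h>0$ such that $\lambda(r^{-1}(I))<\eta$ for every interval $I$ of
length less than $h$.
\end{lemma}

\noindent\textbf{Proof.} For each integer $q\geq1$, take a finite partition of
$T$ into cells of measure less than $1/q$. List the cells of all these partitions
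in one sequence $E_{1},E_{2},\dots$ and set
\[
r(t)=\frac{1}{2}+\sum_{k=1}^{\infty}3^{-k}\,1_{E_{k}}(t).
\]
If $E_{k}$ is the first set in the list that contains exactly one of two players
$s$ and $t$, then
$|r(s)-r(t)|\geq3^{-k}-\sum_{l>k}3^{-l}=3^{-k}/2$.

Given $\eta$, take $q>1/\eta$ and $K$ so large that all cells of the $q$-th
partition are among $E_{1},\dots,E_{K}$. Put $h=3^{-K}/2$. Players in different
cells of that partition have values of $r$ at least $h$ apart. So, if $I$ has
length less than $h$, then $r^{-1}(I)$ lies in a single cell and has measure less
than $\eta$.\hfill$\blacksquare$

\subsection{Proof of the theorem and a converse\label{app:proofs}}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Fix $\varepsilon>0$. Take
$\delta$ as in (\ref{eq:equi}) and $r$ as in Lemma \ref{lem:tolerances}.

\medskip

\noindent\emph{Step 1: the responses.} By compactness, there are
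$\mathbf{z}^{1},\dots,\mathbf{z}^{N}\in\Delta^{m}$ such that every point of
$\Delta^{m}$ is at distance less than $\delta/2$ from one of them. For each
$t\in T$ and $i\leq N$, use (\ref{eq:fit}) to choose a belief $\gamma_{t,i}$ with
\[
f_{t}\left(a,\gamma_{t,i},z_{\pi(t)}^{i}\right)=0\qquad\forall a\in A,
\]
and choose an action $b_{t,i}$ that maximizes $u_{t}(\cdot,\gamma_{t,i})$ on the
finite set $A$. Given $\mathbf{x}\in\Delta^{m}$ and $t\in T$, let $i$ be the
least index such that
\begin{equation}
d(\mathbf{x},\mathbf{z}^{i})/\delta<r(t), \label{eq:round}
\end{equation}
which exists because $r(t)\geq1/2$. Set $\sigma_{\mathbf{x}}(t)=b_{t,i}$ and
$\beta_{\mathbf{x}}(t)=\gamma_{t,i}$. By construction, the pair
$(\sigma_{\mathbf{x}},\beta_{\mathbf{x}})$ satisfies (\ref{eq:opt}) for every
$t$. Since $r(t)\leq1$, we have $d(\mathbf{x},\mathbf{z}^{i})<\delta$, so
(\ref{eq:equi}) gives
\begin{equation}
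f_{t}\left(\sigma_{\mathbf{x}}(t),\beta_{\mathbf{x}}(t),x_{\pi(t)}\right)
<\varepsilon\qquad\forall t\in T. \label{eq:near}
\end{equation}

\medskip

\noindent\emph{Step 2: continuity.} Define
$\Phi:\Delta^{m}\rightarrow\Delta^{m}$ by
$\Phi(\mathbf{x})=(\lambda_{\sigma_{\mathbf{x}}}^{j})_{j=1}^{m}$. Let $\eta>0$,
take $h$ from Lemma \ref{lem:tolerances}, and suppose that
$d(\mathbf{x},\mathbf{y})<\delta h$. If
$\sigma_{\mathbf{x}}(t)\neq\sigma_{\mathbf{y}}(t)$, then for some $i$ inequality
(\ref{eq:round}) holds at exactly one of $\mathbf{x}$ and $\mathbf{y}$. Hence
$r(t)$ belongs to the closed interval $I_{i}$ with endpoints
$d(\mathbf{x},\mathbf{z}^{i})/\delta$ and $d(\mathbf{y},\mathbf{z}^{i})/\delta$.
By the triangle inequality, each $I_{i}$ has length less than $h$. Therefore
\[
\lambda\left(\{t\in T\mid\sigma_{\mathbf{x}}(t)\neq\sigma_{\mathbf{y}}(t)\}\right)
\leq\sum_{i=1}^{N}\lambda\left(r^{-1}(I_{i})\right)<N\eta,
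\]
and so $\lambda_{\sigma_{\mathbf{x}}}^{j}$ and
$\lambda_{\sigma_{\mathbf{y}}}^{j}$ differ by at most $N\eta/\lambda(T_{j})$ in
each coordinate. As $N$ does not depend on $\eta$, the map $\Phi$ is continuous.

\medskip

\noindent\emph{Step 3: the fixed point.} By Brouwer's theorem there is
$\mathbf{x}\in\Delta^{m}$ with $x_{j}=\lambda_{\sigma_{\mathbf{x}}}^{j}$ for all
$j$. At this point (\ref{eq:near}) yields (\ref{eq:disc}). Thus
$\sigma_{\mathbf{x}}$ and $\beta_{\mathbf{x}}$ satisfy (\ref{eq:opt}) and
(\ref{eq:disc}) for every player.\hfill$\blacksquare$

\bigskip

The remaining argument is not part of the existence proof.

\bigskip

\noindent\textbf{Proof of point 2 of Remark \ref{rmk:scope}.} Let
$g:\Delta\rightarrow\Delta$ be continuous and put $v(x)=g(x)-x$, a vector whose
coordinates sum to zero. Consider the game with $\Pi=\{T\}$ and
\[
u_{t}(a,x)=v_{a}(x),\qquad
f_{t}(a,\gamma,x)=\max_{b\in A}|v_{b}(\gamma)-v_{b}(x)|.
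\]
Condition (\ref{eq:fit}) holds with $\gamma=x$, and $f$ is equicontinuous because
$v$ is uniformly continuous. Given $\varepsilon>0$, take $\sigma$ and $\beta$
from Theorem \ref{thm:main} and let $x=\lambda_{\sigma}^{1}$. If $x_{a}=0$, then
$v_{a}(x)\geq0$. If $x_{a}>0$, some player $t$ plays $a$. By (\ref{eq:opt}),
$v_{a}(\beta(t))=\max_{b}v_{b}(\beta(t))\geq0$, and then (\ref{eq:disc}) gives
$v_{a}(x)\geq-\varepsilon$. As $\varepsilon\rightarrow0$, these points $x$ have a
cluster point $x^{\ast}$, at which all coordinates of $v$ are nonnegative. They
sum to zero, so $g(x^{\ast})=x^{\ast}$.\hfill$\blacksquare$

\end{document}
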